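\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Novikov--Shubin invariants of filiform groups]
{Heat decay on one-forms of filiform groups and \\
the Novikov--Shubin invariants of the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the model filiform Lie group of dimension $n+1\ge4$, with its standard left invariant metric. We prove that the trace per unit volume of the heat operator on 1-forms is asymptotic, as $t\to+\infty$, to $Ct^{-\alpha/2}$, where
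$\alpha=n(3n^2-3n+2)/(4n^2-5n+2)$. The constant $C>0$ is expressed through two variational problems on the real line. For $n=3$ this determines all the Novikov--Shubin invariants of the Engel group, the smallest nilpotent Lie group for which only estimates were available. They are $7$, $60/23$, $60/23$ and $7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The {\em Novikov--Shubin invariants} \cite{NS,GS} measure the amount of spectrum near zero in the $L^2$ de Rham complex of a covering space. Let $G$ be a simply connected nilpotent Lie group with a left invariant metric, and let $\tau$ denote the trace per unit volume of operators commuting with left translations. Let $F_k(\lambda)$ be the $\tau$-trace of the spectral projection of $d^*d$ on $k$-forms for the interval $(0,\lambda^2]$. The invariants in question are
\[
 \alpha_k(G)=\liminf_{\lambda\to0}\frac{\log F_k(\lambda)}{\log\lambda}.
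\]
(In \cite{LL,Lu} this number carries the index $k+1$.) They do not depend on the metric. If $\Gamma\subset G$ is a lattice, they are homotopy invariants of the nilmanifold $\Gamma\backslash G$.

The number $\alpha_0$ is the degree $Q$ of polynomial growth of $G$ (cf.\ \cite{VSC}). In higher degrees, Lott \cite{Lo} treated the three-dimensional Heisenberg group, and Rumin \cite{R2} treated all Heisenberg groups. Rumin \cite{R1,R3} also related $\alpha_k$, for a graded group, to the weights of the Lie algebra cohomology. In degree one his result says that $Q/\alpha_1$ lies between the smallest and the largest difference between a weight of $H^2(\mathfrak g)$ and a weight of $H^1(\mathfrak g)$. This determines $\alpha_1$ when there is only one such difference.

The first group which it does not cover is the four-dimensional Engel group. For the usual grading the estimate reads $7/3\le\alpha_1\le7/2$. For the grading with weights $1,2,3,4$, with $Q$ replaced by the sum of the weights, it reads $5/2\le\alpha_1\le10/3$. To our knowledge, the exact value has remained unknown.

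In this paper we show that it is $60/23$. More generally, we find the leading term of $F_1(\lambda)$, including its coefficient, for every model filiform group.

\subsection{The model filiform groups}\label{SS:groups}
Fix $n\ge3$. Let $\mathfrak g_n$ be the Lie algebra with basis $X,Y_0,\dots,Y_{n-1}$ in which the $Y_j$ commute and
\[
 [X,Y_j]=Y_{j+1}\qquad(0\le j\le n-1,\quad Y_n=0).
\]
Let $G_n$ be the corresponding simply connected group, with the left invariant metric for which this basis is orthonormal. Its degree of growth is $Q=1+n(n+1)/2$. The Engel group is $G_3$. Set
\begin{equation}\label{E:MS}
 M=1+\frac{3n(n-1)}2,\qquad S=2n-\frac52+\frac1n,\qquad
 \alpha=\frac MS=\frac{n(3n^2-3n+2)}{4n^2-5n+2}.
\end{equation}
Since $n\ge3$, we have
\begin{equation}\label{E:ineq}
 \alpha<n<S,\qquad n\le \frac{n(n-1)}2 .
\end{equation}

\subsection{A space of polynomials}
Let $\calP$ be the space of real polynomials $p$ of degree less than $n$, with coordinates $\eta_j=p^{(j)}(0)$. Every polynomial of degree exactly $n-1$ has a unique translate in
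\[
 \calP_0=\{p\in\calP:\ \eta_{n-2}=0,\ \eta_{n-1}\neq0\}.
\]
We equip $\calP_0$ with the measure $d\nu=|\eta_{n-1}|\,d\eta_0\cdots d\eta_{n-3}\,d\eta_{n-1}$. Then, for measurable $\phi\ge0$,
\begin{equation}\label{E:disint}
 \int_{\calP}\phi\,d\eta=\int_{\calP_0}\int_\RR\phi\big(p(\cdot+s)\big)\,ds\,d\nu(p).
\end{equation}

\subsection{Two variational problems}\label{SS:AB}
Let $p\in\calP_0$ have leading coefficient $c_p$. For an interval $I$ put
\[
 \calE_I(f)=\int_I\big(|f^{(n)}|^2+|pf'-p'f|^2\big)\,dy .
\]
Define
\begin{equation}\label{E:A}
 A(p)=\inf\big\{\calE_\RR(f):\ f\in H^n_\loc(\RR),\ f=0\text{ near }-\infty,\ f=p\text{ near }+\infty\big\}.
\end{equation}
Let $B(p)$ be the infimum of $\int_{\RR\setminus\{0\}}(|g'|^2+c_p^2y^{2n-2}|g|^2)\,dy$ over the functions $g\in H^1(\RR\setminus\{0\})$ with $g(+0)-g(-0)=1$. We shall see in Lemma~\ref{L:B} that
\begin{equation}\label{E:B}
 B(p)=\frac{\Gamma(1-\frac1{2n})}{2\,\Gamma(1+\frac1{2n})}
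 \left(\frac{|c_p|}{2n}\right)^{1/n}.
\end{equation}

Let $\Delta_k$ be the Hodge Laplacian on $k$-forms. We can now state the main result.

\begin{Thm}\label{T:main}
Let $n\ge3$. The number
\[
 C_n=(2\pi)^{-n}\,\nu\{p\in\calP_0:\ A(p)<B(p)\}
\]
is positive and finite, and on the group $G_n$
\begin{align}
 F_1(\lambda)&=\big(C_n+o(1)\big)\lambda^{\alpha},&&\lambda\to0,\label{E:F}\\
 \tau\big(e^{-t\Delta_1}\big)&=\Big(C_n\,\Gamma\big(1+\tfrac\alpha2\big)+o(1)\Big)t^{-\alpha/2},&&t\to+\infty.\label{E:heat}
\end{align}
In particular,
\[
 \alpha_1(G_n)=\alpha_{n-1}(G_n)=\frac{n(3n^2-3n+2)}{4n^2-5n+2}.
\]
\end{Thm}

\begin{Rem}
The numerator $M$ is the sum of the weights for the grading in which $X$ has weight $1$ and $Y_j$ has weight $n-1+j$. This grading gives the two relations $(\ad X)^nY_0=0$ and $[Y_0,Y_1]=0$ the same weight. The idea of improving estimates by changing the grading is due to Rumin and to Pansu and Rumin (cf.\ \cite{R3,PR}). The denominator $S$, however, is not a difference of two weights. The reason is that the forms responsible for the bottom of the spectrum live on two scales. Their differentials are concentrated on intervals of length about $L$, while their norms are spread over intervals of length about $L^{2-2/n}$.
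\end{Rem}

\begin{Rem}
For $n=2$ the expression for $\alpha$ equals $2$, which is Lott's value for the Heisenberg group. For $n\ge4$ we do not determine $\alpha_k(G_n)$ in the degrees $2\le k\le n-2$.
\end{Rem}

\subsection{The case of the Engel group}
In dimension four no degree is left over, and we obtain a complete answer.

\begin{Cor}\label{C:engel}
The Novikov--Shubin invariants of the Engel group, and of every nilmanifold covered by it, are
\[
 \alpha_0=\alpha_3=7,\qquad \alpha_1=\alpha_2=\frac{60}{23}.
\]
For $k=1,2,3$ the function $t^{30/23}\,\tau(e^{-t\Delta_k})$ on $G_3$ has a finite positive limit as $t\to+\infty$.
\end{Cor}

\subsection{The method of the proof}\label{SS:method}
A partial Fourier transform turns the differential on 1-forms into a family of ordinary differential operators $d_P$, $P\in\calP$. Let $N(P,\lambda)$ be the rank of the spectral projection of $d_P^*d_P$ for $(0,\lambda^2]$. For $p\in\calP_0$ and $L\ge1$ set
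\begin{equation}\label{E:pL}
 p_L(x)=L^{1-n}p(x/L).
\end{equation}

\begin{Lem}\label{L:trace}
For every $L\ge1$,
\[
 F_1(L^{-S})=(2\pi)^{-n}L^{-M}\int_{\calP_0}N(p_L,L^{-S})\,d\nu(p).
\]
\end{Lem}

Lemma~\ref{L:trace} is proved in Section~\ref{S:line}. It remains to pass to the limit under the integral sign. This is the purpose of the next two statements.

\begin{Prop}\label{P:dom}
There are a number $L_0$ and a $\nu$-integrable function $\Phi$ such that $N(p_L,L^{-S})\le\Phi(p)$ for all $p\in\calP_0$ and $L\ge L_0$.
\end{Prop}

\begin{Prop}\label{P:lim}
Let $p\in\calP_0$. For all sufficiently large $L$,
\[
 N(p_L,L^{-S})=\begin{cases}1,&\text{if }A(p)<B(p);\\ 0,&\text{if }A(p)>B(p).\end{cases}
\]
\end{Prop}

To prove them, we cut the line into intervals and find an approximate primitive of a given 1-form on each interval (Section~\ref{S:prim}). These primitives disagree at the end points, and the main term is the cost of removing the jumps. Proposition~\ref{P:dom} is proved in Section~\ref{S:dom}, with a partition adapted to $P$ in the manner of Fefferman and Phong (cf.\ \cite{Fe}). Proposition~\ref{P:lim} is proved in Section~\ref{S:lim}, after a study of $A$ and $B$ in Section~\ref{S:var}. Theorem~\ref{T:main} and Corollary~\ref{C:engel} are deduced in Section~\ref{S:main}.

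\section{Reduction to operators on the line}\label{S:line}

In this section we describe the operators $d_P$ and prove Lemma~\ref{L:trace}. The reduction is a standard form of the Plancherel formula for $G_n$.

\subsection{The partial Fourier transform}
Use the coordinates $\exp(\sum y_jY_j)\exp(xX)$ on $G_n$. The Riemannian measure is $dy\,dx$, and the left invariant fields are
\[
 X=\partial_x,\qquad Y_j=\sum_{k=0}^{n-1-j}\frac{x^k}{k!}\,\partial_{y_{j+k}}.
\]
Take the Fourier transform in $y$, and identify the dual variable $\eta$ with $P(x)=\sum\eta_kx^k/k!$. Then $L^2(G_n)$ becomes the direct integral of copies of $L^2(\RR)$ over $(\calP,(2\pi)^{-n}d\eta)$, and $Y_j$ becomes multiplication by $i\xi_j$, where
\[
 \xi_j=P^{(j)},\qquad \xi=(\xi_0,\dots,\xi_{n-1}).
\]

\subsection{The complex attached to a polynomial}
We write a 1-form as $\omega=(a,b)$, where $a$ is its value on $X$ and $ib_j$ is its value on $Y_j$. Components with index $n$ are always understood to be zero. The differential of a function $u$ is $(u',\xi u)$. Up to constant factors of modulus one, the components of $d_P\omega$ are
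\begin{equation}\label{E:ew}
 e_j=b_j'-b_{j+1}-\xi_ja,\qquad w_{jk}=\xi_jb_k-\xi_kb_j\quad(j<k).
\end{equation}
The $L^2$ differential on $G_n$ is the direct integral of the operators $d_P$ with their maximal domains $\calD_P$.

We write $\|\cdot\|$ for the $L^2$ norm on $\RR$ and $\|\cdot\|_I$ for the $L^2$ norm on a subset $I$. Let $\|\omega\|_*$ be the $L^2$ distance from $\omega$ to $\Ker d_P$.

If $v$ is a function of class $H^1$ on an interval and $r=b-\xi v$, then on that interval
\begin{equation}\label{E:gauge}
 r_j'=r_{j+1}+e_j+\xi_j(a-v'),\qquad w_{jk}=\xi_jr_k-\xi_kr_j .
\end{equation}

\begin{Lem}\label{L:count}
Let $P\ne0$.

(i) $\Ker d_P$ consists of the square integrable forms $(u',\xi u)$ with $u\in H^1_\loc$.

(ii) If $\|d_P\omega\|<\lambda\|\omega\|_*$ for some $\omega\in\calD_P$, then $N(P,\lambda)\ge1$.

(iii) If $\theta<1$ and $\lambda\|\omega\|_*\le\theta\|d_P\omega\|$ on a subspace of $\calD_P$ of codimension at most $k$, then $N(P,\lambda)\le k$.
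\end{Lem}

\begin{proof}
The forms in (i) are closed by \eqref{E:ew}. Conversely, let $d_P\omega=0$ and let $v$ be a primitive of $a$. By \eqref{E:gauge}, $r_0$ is a polynomial, $r_j=r_0^{(j)}$, and $Pr_0'=P'r_0$. Thus $r_0=cP$ for a constant $c$, and we take $u=v+c$.

Statements (ii) and (iii) follow from the spectral theorem. For (iii), note that every $\omega$ in the range of the spectral projection satisfies $\|d_P\omega\|\le\lambda\|\omega\|=\lambda\|\omega\|_*$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:trace}}
Let $\Pi$ be the spectral projection defining $F_1(\lambda)$, and let $\Pi_P$ be its fibres. The number $\tau(\Pi)$ is the squared Hilbert--Schmidt norm of the product of $\Pi$ and the characteristic function of the unit cube in the coordinates $(y,x)$. By Plancherel's theorem,
\[
 F_1(\lambda)=(2\pi)^{-n}\int_\calP\|\Pi_P\mathbf 1_{[0,1]}\|_{HS}^2\,d\eta .
\]
Translation by $s$ conjugates $d_P$ to $d_{P(\cdot+s)}$. Hence $\|\Pi_{P(\cdot+s)}\mathbf 1_{[0,1]}\|_{HS}^2=\|\Pi_P\mathbf 1_{[s,s+1]}\|_{HS}^2$, and the integral of this function over $s$ is the rank of $\Pi_P$. So \eqref{E:disint} gives
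\[
 F_1(\lambda)=(2\pi)^{-n}\int_{\calP_0}N(P,\lambda)\,d\nu(P).
\]
The map $p\mapsto p_L$ multiplies $\eta_j$ by $L^{1-n-j}$. It therefore multiplies $\nu$ by $L^{-1}\prod_{j}L^{1-n-j}=L^{-M}$, and the lemma follows.\qed

\section{Local primitives and their jumps}\label{S:prim}

This section contains the two estimates on which the rest of the paper is based. Here and in Section~\ref{S:dom}, the letter $C$ denotes positive constants depending only on $n$, unless we say otherwise.

\subsection{Polynomials on an interval}
Let $P$ and $q$ be complex polynomials of degree less than $n$, with $P\neq0$. Let $I$ be an interval of length $\ell$, and let $3I$ be the concentric interval of length $3\ell$. By rescaling and the equivalence of norms in finite dimension, for every $x\in I$
\begin{equation}\label{E:markov}
 C^{-1}\sup_{3I}|P|\le\max_j\ell^j|P^{(j)}(x)|\le C\sup_I|P|.
\end{equation}
We also have
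\begin{equation}\label{E:wronsk}
 \sup_I|P|\cdot\min_{c\in\CC}\sup_I|q-cP|\le C\ell^{1/2}\|Pq'-P'q\|_I .
\end{equation}
Indeed, we may assume that $I=[0,1]$ and $\sup_I|P|=1$. The linear map $q\mapsto Pq'-P'q$ has kernel $\CC P$. Its rank is thus constant on a compact set of polynomials $P$, so that its least non-zero singular value is bounded below.

\begin{Lem}\label{L:local}
Let $I=[x_0,x_0+\ell]$, $a\in L^2(I)$ and $b\in H^1(I)^n$. Assume that $\ell\ge1$, or else that $e_0=\dots=e_{n-2}=0$. Put $E^2=\|w_{01}\|_I^2+\sum_j\|e_j\|_I^2$. For a primitive $v$ of $a$ and $r=b-\xi v$, consider the estimate
\begin{equation}\label{E:local}
 \sup_I|r_j|\le C\ell^{\,n-j-1/2}E\qquad(0\le j\le n-1).
\end{equation}

(i) If $b(x_0)=0$, then \eqref{E:local} holds for the primitive with $v(x_0)=0$.

(ii) If $\kappa^{-1}\le\ell^{n-1}\sup_I|P|\le\kappa$, then \eqref{E:local} holds for some primitive, with $C$ depending only on $n$ and $\kappa$.
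\end{Lem}

\begin{proof}
Start with the primitive vanishing at $x_0$. Let $q$ be the polynomial of degree less than $n$ with $q^{(j)}(x_0)=r_j(x_0)$, and put $\gamma_j=r_j-q^{(j)}$. By \eqref{E:gauge}, $\gamma_j'=\gamma_{j+1}+e_j$ and $\gamma_j(x_0)=0$. Descending induction on $j$ gives
\begin{equation}\label{E:gamma}
 \sup_I|\gamma_j|\le\sum_{k=j}^{n-1}\ell^{\,k-j+1/2}\|e_k\|_I\le C\ell^{\,n-j-1/2}E .
\end{equation}
In case (i) we have $q=0$, and the proof is finished.

In case (ii), use the identity $Pq'-P'q=w_{01}-P\gamma_1+P'\gamma_0$. By \eqref{E:markov} and \eqref{E:gamma}, it gives $\|Pq'-P'q\|_I\le CE$. By \eqref{E:wronsk}, there is a constant $c$ with $\sup_I|q-cP|\le C\ell^{\,n-1/2}E$. If we replace $v$ by $v+c$, then $r_j$ becomes $\gamma_j+(q-cP)^{(j)}$. Now \eqref{E:local} follows from \eqref{E:markov} and \eqref{E:gamma}.
\end{proof}

\subsection{The cost of a jump}
We call a function {\em piecewise $H^1$} if it is the sum of a function in $H^1_\loc(\RR)$ and a step function with finitely many jumps. Its derivative is always taken away from the jumps. Define
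\[
 \Lambda_P(x)=\inf\|(g',\xi g)\|,
\]
the infimum being over the piecewise $H^1$ functions $g$ whose only jump is $g(x+0)-g(x-0)=1$.

An example is the function $g_{x,\rho}(y)$ which equals $1-(y-x)/\rho$ on $[x,x+\rho]$ and vanishes elsewhere. It gives
\begin{equation}\label{E:tent}
 \Lambda_P(x)^2\le\|(g_{x,\rho}',\xi g_{x,\rho})\|^2\le\rho^{-1}+\rho\sup_{[x,x+\rho]}|\xi|^2\qquad(\rho>0).
\end{equation}

\begin{Lem}\label{L:jump}
Let $\omega=(a,b)$ be square integrable. Let $v$ be piecewise $H^1$, with jumps $s_i$ at the points $x_i$. Then
\[
 \|\omega\|_*\le\|(a-v',b-\xi v)\|+\sum_i|s_i|\Lambda_P(x_i).
\]
\end{Lem}

\begin{proof}
We may assume that the right hand side is finite. Take functions $g_i$ which nearly attain $\Lambda_P(x_i)$. Then $u=v-\sum s_ig_i$ lies in $H^1_\loc$, and $(u',\xi u)\in\Ker d_P$. Apply the triangle inequality to $\omega-(u',\xi u)$.
\end{proof}

\section{Proof of Proposition~\ref{P:dom}}\label{S:dom}

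In this section we bound $N(P,\lambda)$, uniformly in $P\in\calP_0$, in terms of the sets on which $P$ is small.

\subsection{Low intervals}
By a dyadic interval we mean an interval $[i2^k,(i+1)2^k]$ with integers $i$ and $k\ge0$. We call a dyadic interval $I$ {\em low} if $\sup_I|P|\le|I|^{1-n}$. Let $m_k$ be the number of low intervals of length $2^k$. It is finite, because $P$ is not constant. Both halves of a low interval of length at least $2$ are low, whence
\begin{equation}\label{E:mk}
 m_k\ge2m_{k+1}.
\end{equation}

If $x$ is an end point of a low interval of length $\ell$, then
\begin{equation}\label{E:cost}
 \Lambda_P(x)\le C\ell^{-1+1/n}.
\end{equation}
To see this, put $\rho=\ell^{2-2/n}\ge\ell$, so that $\ell^{1-n}(\rho/\ell)^{n-1}=\rho^{-1}$. By \eqref{E:markov} and Taylor's formula, $|\xi_j|\le C\rho^{-1-j}$ on $[x,x+\rho]$. It remains to use \eqref{E:tent}.

\begin{Lem}\label{L:global}
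For every integer $K\ge0$ there is a subspace of $\calD_P$ of codimension at most $(n+1)m_K$ on which
\begin{equation}\label{E:global}
 \|\omega\|_*\le C\Big(1+\sum_{k<K}2^{kS}m_k^{1/2}\Big)\|d_P\omega\|.
\end{equation}
\end{Lem}

\begin{proof}
{\em The partition.} Let $\calI$ be the finite family of intervals which are maximal among the low intervals of length at most $2^K$. We call $I\in\calI$ {\em long} if $|I|=2^K$, and {\em short} otherwise. There are $m_K$ long intervals. Let $U$ be the union of the dyadic unit intervals which are not low. The set $U$ and the members of $\calI$ cover $\RR$ and have disjoint interiors.

We shall use the following four properties.

(a) If $I$ is short, then $\sup_I|P|\ge C^{-1}|I|^{1-n}$. This follows from \eqref{E:markov}, since the dyadic parent of $I$ is not low.

(b) Adjacent members $I,I'$ of $\calI$ have comparable lengths. Indeed, if $|I'|<|I|$, then the parent of $I'$ is not low and lies in $3I$. Thus $(2|I'|)^{1-n}\le C|I|^{1-n}$. In the same way, a member of $\calI$ adjacent to $U$ has length at most $C$.

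(c) On $U$ we have $|\xi|\ge C^{-1}$, by \eqref{E:markov}.

(d) The set $U$ has at most $2n$ boundary points. Indeed, the low unit intervals are those contained in $\{|P|\le1\}$, and this set has fewer than $n$ components.

\smallskip
{\em The primitive.} For each long interval $I$, we require that $b$ vanish at its left end point and that $\int_Ia=0$. These are $(n+1)m_K$ linear conditions. Given $\omega$ satisfying them, we define a piecewise $H^1$ function $v$, and we write $r=b-\xi v$.

On a long interval, $v$ is given by Lemma~\ref{L:local}(i). It vanishes at both end points. On a short interval, $v$ is given by Lemma~\ref{L:local}(ii), which applies by (a). In both cases $a-v'=0$ and $\|r\|_I\le C|I|^n\|d_P\omega\|_I$.

On $U$ we put $v=|\xi|^{-2}\sum\xi_jb_j$. Then $\sum\xi_jr_j=0$, so that $|\xi|^2|r|^2=\sum_{j<k}|w_{jk}|^2$. Differentiating $\sum\xi_jr_j=0$ and using \eqref{E:gauge}, we get $|\xi|\,|a-v'|\le2|r|+|e|$. By (c), it follows that $\|(a-v',r)\|_U\le C\|d_P\omega\|_U$.

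If $\calI$ has a member of length $2^k$ with $k\ge1$, then $k-1<K$ and $m_{k-1}\ge1$. As $n<S$, we conclude that $\|(a-v',r)\|$ is bounded by the right hand side of \eqref{E:global}.

\smallskip
{\em The jumps.} There is no jump between two long intervals.

At a common point of $U$ and $I\in\calI$, the jump is $\pm|\xi|^{-2}\sum\xi_jr_j$, with $r$ taken from the side of $I$. By (b), (c) and \eqref{E:local}, its modulus is at most $C\|d_P\omega\|$. By (d) and \eqref{E:cost}, these jumps together contribute at most $C\|d_P\omega\|$ to the sum in Lemma~\ref{L:jump}.

Every other jump $s$ occurs at the common end point $x$ of a short interval $I$, of length $\ell$, and some $I'\in\calI$. The jump of $r_j$ at $x$ is $-s\xi_j(x)$. By (a) and \eqref{E:markov}, there is a $j$ with $|\xi_j(x)|\ge C^{-1}\ell^{1-n-j}$. Hence (b) and \eqref{E:local} give $|s|\le C\ell^{2n-3/2}\|d_P\omega\|_{I\cup I'}$. By \eqref{E:cost},
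\[
 |s|\Lambda_P(x)\le C\ell^{S}\|d_P\omega\|_{I\cup I'} .
\]
By the Cauchy--Schwarz inequality, the short intervals of length $2^k$ contribute at most $C2^{kS}m_k^{1/2}\|d_P\omega\|$. Lemma~\ref{L:jump} now gives \eqref{E:global}.
\end{proof}

\subsection{Sublevel sets}
For $p\in\calP_0$ and $t>0$ put
\[
 \mu_p(t)=t^{-1}\big|\{y\in\RR:\ |p(y)|\le t^{1-n}\}\big|.
\]
This is a non-increasing function of $t$. For $P=p_L$, a change of variable gives
\begin{equation}\label{E:mmu}
 m_k\le\mu_p(2^k/L).
\end{equation}

\begin{Lem}\label{L:measure}
For all $t,m>0$,
\[
 \nu\{p:\ \mu_p(t)\ge m\}\le Ct^{-M}m^{-1-n(n-1)/2}.
\]
\end{Lem}

\begin{proof}
If $\mu_p(t)\ge m$, then $|p|\le t^{1-n}$ on an interval of length $\ell=mt/n$. By \eqref{E:markov}, for every $s$ in this interval the polynomial $p(\cdot+s)$ lies in the box $|\eta_j|\le Ct^{1-n}\ell^{-j}$ $(0\le j\le n-1)$. By \eqref{E:disint}, the measure in question is at most the volume of the box divided by $\ell$. This is $Ct^{-n(n-1)}\ell^{-1-n(n-1)/2}$.
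\end{proof}

\subsection{End of the proof}
Let $P=p_L$, and let $\delta>0$ be a small constant. Let $K$ be the least integer with $2^{KS}m_K>\delta L^S$. If there is none, choose $K$ so that $m_K=0$.

For $k<K$ with $m_k\ne0$ we have $2^{kS}m_k^{1/2}\le\delta L^Sm_k^{-1/2}$. By \eqref{E:mk}, the sum in \eqref{E:global} is therefore at most $4\delta L^S$. Fix $\delta$ and $L_0$, depending only on $n$, so that the factor in front of $\|d_P\omega\|$ in \eqref{E:global} is at most $L^S/2$ for $L\ge L_0$. Then Lemma~\ref{L:count}(iii) gives
\[
 N(p_L,L^{-S})\le(n+1)m_K .
\]

Suppose that $m_K\neq0$, say $2^i\le m_K<2^{i+1}$. Then $2^K/L\ge t_i$, where $t_i=(2^{-i-1}\delta)^{1/S}$. By \eqref{E:mmu}, $\mu_p(t_i)\ge2^i$. Thus $N(p_L,L^{-S})$ is at most
\[
 \Phi(p)=(n+1)\sum_{i\ge0}2^{i+1}\,\mathbf 1_{\{\mu_p(t_i)\ge2^i\}},
\]
which does not depend on $L$. By Lemma~\ref{L:measure} and \eqref{E:ineq},
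\[
 \int\Phi\,d\nu\le C\sum_{i\ge0}2^{\,i(\alpha-n(n-1)/2)}<\infty .
\]
Proposition~\ref{P:dom} is proved.\qed

\section{The two variational problems}\label{S:var}

In this section and the next one we fix $p\in\calP_0$, and constants may depend on $p$. We write
\begin{equation}\label{E:rho}
 P=p_L,\qquad\rho=L^{2-2/n},\qquad\text{so that}\quad L^{2n-3/2}\rho^{-1/2}=L^S .
\end{equation}
We first identify $B(p)$ as the limit of the rescaled cost of a jump. Then we compare $A(p)$ with a problem on a bounded interval.

\begin{Lem}\label{L:B}
Formula \eqref{E:B} holds, and $\rho\,\Lambda_P(0)^2\to B(p)$ as $L\to\infty$.
\end{Lem}

\begin{proof}
The decaying solution of $\varphi''=c_p^2y^{2n-2}\varphi$ on $(0,\infty)$ is $\varphi(y)=\sqrt y\,K_{\sigma}(|c_p|y^n/n)$, where $\sigma=1/(2n)$ and $K_\sigma$ is the modified Bessel function. By symmetry and convexity, the minimizer for $B(p)$ is $\operatorname{sign}(y)\varphi(|y|)/(2\varphi(0))$. Hence $B(p)=-\varphi'(0)/(2\varphi(0))$. Now \eqref{E:B} follows from the expansion
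\[
 2K_\sigma(z)=\Gamma(\sigma)(z/2)^{-\sigma}+\Gamma(-\sigma)(z/2)^{\sigma}+O(z^{2-\sigma}).
\]

The substitution $x=\rho y$ gives
\[
 \rho\,\Lambda_P(0)^2=\inf\int\big(|g'|^2+V_L|g|^2\big)\,dy,\qquad V_L(y)=\rho^2|\xi(\rho y)|^2,
\]
where $g$ has a unit jump at $0$. We have $\rho P(\rho y)=(L/\rho)^{n-1}p(\rho y/L)$, and $\rho/L\to\infty$ because $n\ge3$. So the coefficients of this polynomial tend to those of $c_py^{n-1}$, and $\rho\,\xi_j(\rho y)\to0$ for $j\geq1$. Thus $V_L\to c_p^2y^{2n-2}$ locally uniformly.

Compactly supported test functions show that the upper limit of $\rho\Lambda_P(0)^2$ is at most $B(p)$. Conversely, almost minimizing functions are bounded in $H^1((-T,T)\setminus\{0\})$ for every $T$. Any weak limit has a unit jump at $0$. By lower semicontinuity, the lower limit is at least $B(p)$.
\end{proof}

\subsection{The problem on a bounded interval}\label{SS:AT}
From now on $T$ is a positive even integer, so large that $|p(y)|\ge C^{-1}|y|^{n-1}$ for $|y|\ge T/2$. Put
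\[
 A_T(p)=\inf\Big\{\calE_{[-T,T]}(f):\ f\in H^n(-T,T),\ \frac fp(T)-\frac fp(-T)=1\Big\}.
\]
We shall apply Lemma~\ref{L:local}(ii) to the polynomial $p$ and the form $a=0$, $b_j=f^{(j)}$. For this form $e_0=\dots=e_{n-2}=0$ and $E^2=\calE_I(f)$, and the primitives of $a$ are the constants. Taking $I=[-T,T]$, we see that $A_T(p)>0$.

\begin{Lem}\label{L:A}
$\liminf_{T\to\infty}A_T(p)\ge A(p)$.
\end{Lem}

\begin{proof}
Let $f$ be admissible for $A_T(p)$, and put $\calE=\calE_{[-T,T]}(f)$. We may assume that $\calE\le A(p)+1$.

Divide $[T/2,T]$ into $T^2/2$ intervals of length $1/T$. On one of them, say $I_+$, we have $\calE_{I_+}(f)\le CT^{-2}$. Choose $I_-\subset[-T,-T/2]$ in the same way. On $I_\pm$ the function $|p|$ is comparable to $T^{n-1}$. By Lemma~\ref{L:local}(ii), there are constants $c_\pm$ such that $h_\pm=f-c_\pm p$ satisfies
\begin{equation}\label{E:h}
 \sup_{I_\pm}|h_\pm^{(j)}|\le CT^{\,j-n-1/2}\qquad(0\le j\le n-1).
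\end{equation}

Let $\chi_\pm$ be a smooth function on $I_\pm$, equal to $1$ near the inner end point and to $0$ near the outer one, with $|\chi_\pm^{(j)}|\le CT^j$ for $j\le n$. Define $\tilde f$ to be $f$ between $I_-$ and $I_+$, to be $c_\pm p+\chi_\pm h_\pm$ on $I_\pm$, and to be $c_\pm p$ beyond $I_\pm$. By \eqref{E:h} and the Leibniz rule,
\[
 \calE_\RR(\tilde f)\le\calE+CT^{-2}.
\]

Since $(f/p)'=(pf'-p'f)/p^2$, the oscillation of $f/p$ on $[T/2,T]$ and on $[-T,-T/2]$ tends to zero as $T\to\infty$, uniformly in $f$. Together with \eqref{E:h}, this gives $c_+-c_-=1+o(1)$. The function $(\tilde f-c_-p)/(c_+-c_-)$ is admissible in \eqref{E:A}. Hence $A(p)\le\calE+o(1)$.
\end{proof}

\section{Proof of Proposition~\ref{P:lim}}\label{S:lim}

We keep the notation \eqref{E:rho}. We first construct a form with small differential. We then show that it is asymptotically optimal, and that one linear condition excludes all such forms.

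\subsection{A test form}\label{SS:test}
Assume that $A(p)<B(p)$. Choose $f$ admissible in \eqref{E:A} with $\calE_\RR(f)<B(p)$. Put $f_L(x)=L^{1-n}f(x/L)$ and $\beta=(f_L,f_L',\dots,f_L^{(n-1)})$. Then $\beta=0$ near $-\infty$ and $\beta=\xi$ near $+\infty$. Let $\chi$ be a smooth function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The form
\[
 \omega=(-\chi',\ \beta-\xi\chi)
\]
has compact support and lies in $\calD_P$.

For this form $e_j=0$ for $j<n-1$, $e_{n-1}=f_L^{(n)}$, and $w_{jk}=P^{(j)}f_L^{(k)}-P^{(k)}f_L^{(j)}$. The number $\|w_{jk}\|^2$ is a constant multiple of $L^{5-4n-2j-2k}$. So only $e_{n-1}$ and $w_{01}$ contribute to the leading term, and
\begin{equation}\label{E:domega}
 \|d_P\omega\|^2=L^{3-4n}\big(\calE_\RR(f)+o(1)\big).
\end{equation}

Let $H$ be the characteristic function of $[0,\infty)$. Given $(u',\xi u)\in\Ker d_P$, put $g=H-\chi-u$. This function has a unit jump at $0$, and
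\[
 \omega-(u',\xi u)=(g',\xi g)+(0,\beta-\xi H).
\]
Here $\|\beta-\xi H\|=O(L^{3/2-n})=o(\rho^{-1/2})$. By Lemma~\ref{L:count}(i) and Lemma~\ref{L:B},
\[
 \|\omega\|_*\ge\Lambda_P(0)-o(\rho^{-1/2})=\big(B(p)^{1/2}+o(1)\big)\rho^{-1/2}.
\]
By \eqref{E:rho} and \eqref{E:domega}, we have $\|d_P\omega\|<L^{-S}\|\omega\|_*$ for large $L$. Thus $N(P,L^{-S})\ge1$, by Lemma~\ref{L:count}(ii).

\subsection{A linear functional}
Now let $p\in\calP_0$ be arbitrary. Fix $T$ as in Section~\ref{SS:AT} and put $I=[-TL,TL]$. For $\omega=(a,b)\in\calD_P$ define
\[
 J(\omega)=\frac{b_0}{P}(TL)-\frac{b_0}{P}(-TL)-\int_Ia\,dx .
\]
The constants implied by $O_T$ depend on $p$ and $T$. The constants $C$ do not depend on $T$.

\begin{Lem}\label{L:J}
For all $L\geq1$ and $\omega\in\calD_P$,
\begin{align}
 |J(\omega)|&\le\big(A_T(p)^{-1/2}+O_T(L^{-1})\big)L^{2n-3/2}\|d_P\omega\|,\label{E:J}\\
 \|\omega\|_*&\le\Lambda_P(0)|J(\omega)|+\big(CT^{3/2-n}L^S+O_T(L^n)\big)\|d_P\omega\|.\label{E:star}
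\end{align}
\end{Lem}

\begin{proof}
By Lemma~\ref{L:local}(ii), there is a primitive $v$ of $a$ on $I$ for which $r=b-\xi v$ satisfies
\begin{equation}\label{E:rI}
 \sup_I|r_j|=O_T(L^{n-j-1/2})\|d_P\omega\|.
\end{equation}
Put $s_+=(r_0/P)(TL)$ and $s_-=-(r_0/P)(-TL)$. Then $J(\omega)=s_++s_-$, and $|s_\pm|=O_T(L^{2n-3/2})\|d_P\omega\|$.

\smallskip
{\em Proof of \eqref{E:J}.} Let $\psi$ be the solution of $\psi^{(n)}=e_{n-1}$ on $I$ with $\psi^{(j)}(-TL)=r_j(-TL)$ for $j<n$. Put $\gamma_j=r_j-\psi^{(j)}$. Then $\gamma_{n-1}=0$, and $\gamma_j'=\gamma_{j+1}+e_j$ for $j\le n-2$. As in \eqref{E:gamma}, but without the term $k=n-1$, we get
\[
 \sup_I|\gamma_j|=O_T(L^{n-j-3/2})\|d_P\omega\|.
\]
It follows that
\[
 \|P\psi'-P'\psi-w_{01}\|_I=\|P\gamma_1-P'\gamma_0\|_I=O_T(L^{-1})\|d_P\omega\|.
\]
Therefore the function $f(y)=L^{n-1}\psi(Ly)$ satisfies
\begin{gather*}
 \calE_{[-T,T]}(f)\le L^{4n-3}\big(1+O_T(L^{-1})\big)\|d_P\omega\|^2,\\
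 \frac fp(T)-\frac fp(-T)=J(\omega)+O_T(L^{2n-5/2})\|d_P\omega\|.
\end{gather*}
The definition of $A_T(p)$ now gives \eqref{E:J}.

\smallskip
{\em Proof of \eqref{E:star}.} Extend $v$ by $b_0/P$ outside $I$. The extended function has the jumps $s_\pm$ at $\pm TL$. Outside $I$, formulas \eqref{E:gauge} give
\[
 r_0=0,\qquad r_j=\frac{w_{0j}}P\quad(j\ge1),\qquad a-v'=-\frac{e_0}P-\frac{w_{01}}{P^2},
\]
and there $|P|\ge C^{-1}L^{1-n}$. Let $z$ be equal to $-w_{01}/P^2$ outside $I$ and to $0$ on $I$. In view of \eqref{E:rI},
\[
 \|(a-z-v',\,b-\xi v)\|=O_T(L^n)\|d_P\omega\|.
\]
Replace $v$ by $v+s_+\mathbf 1_{[0,TL]}-s_-\mathbf 1_{[-TL,0]}$. The last estimate persists, because $\|\xi\|_I=O_T(L^{3/2-n})$. The new function has a single jump, equal to $J(\omega)$, at $0$. By Lemma~\ref{L:jump},
\begin{equation}\label{E:minusz}
 \|\omega-(z,0)\|_*\le\Lambda_P(0)|J(\omega)|+O_T(L^n)\|d_P\omega\|.
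\end{equation}

It remains to estimate $\|(z,0)\|_*$. The function $u=\int z(x)g_{x,\rho}\,dx$ lies in $H^1_\loc$, and
\[
 (z,0)-(u',\xi u)=-\int z(x)\,(g_{x,\rho}',\xi g_{x,\rho})\,dx .
\]
The coefficients of $\rho P(\rho y)$ are bounded, so that $|\xi(x)|\le C\rho^{-1}(1+|x|/\rho)^{n-1}$ on $\RR$. For $|x|\ge TL$ we thus have, by \eqref{E:tent} and the choice of $T$,
\[
 \|(g_{x,\rho}',\xi g_{x,\rho})\|\le C\rho^{-1/2}\Big|\frac xL\Big|^{n-1},\qquad
 |z(x)|\le CL^{2n-2}\Big|\frac xL\Big|^{2-2n}|w_{01}(x)|.
\]
The inequalities of Minkowski and Cauchy--Schwarz give
\[
 \|(z,0)\|_*\le C\rho^{-1/2}L^{2n-2}\big(LT^{3-2n}\big)^{1/2}\|w_{01}\|\le CT^{3/2-n}L^S\|d_P\omega\| .
\]
Adding this to \eqref{E:minusz}, we obtain \eqref{E:star}.
\end{proof}

\subsection{End of the proof}
Recall that $n<S$. If we take first $T$ and then $L$ large, \eqref{E:star} gives $L^{-S}\|\omega\|_*\le\frac12\|d_P\omega\|$ on $\Ker J$. By Lemma~\ref{L:count}(iii), $N(P,L^{-S})\le1$. Together with Section~\ref{SS:test}, this settles the case $A(p)<B(p)$.

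Let $A(p)>B(p)$. By Lemmas~\ref{L:B} and \ref{L:J}, for fixed $T$ and $L\to\infty$,
\[
 L^{-S}\|\omega\|_*\le\Big(\big(B(p)/A_T(p)\big)^{1/2}+CT^{3/2-n}+o(1)\Big)\|d_P\omega\|,
\]
uniformly on $\calD_P$. By Lemma~\ref{L:A}, we can choose $T$ so that the sum of the first two terms in the brackets is less than $1$. Then $N(P,L^{-S})=0$ for large $L$. Proposition~\ref{P:lim} is proved.\qed

\section{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:engel}}\label{S:main}

\subsection{The set where $A<B$}\label{SS:set}
Fix a smooth $\chi$ as in Section~\ref{SS:test}. The admissible functions in \eqref{E:A} are the functions $\chi p+h$, with $h\in H^n$ of compact support. So $A$ is an infimum of continuous functions of $p$. In particular, it is finite and measurable.

Let $0<s\le1$. Replacing $f$ by $sf$, we get $A(sp)\le s^2A(p)$, whereas $B(sp)=s^{1/n}B(p)>0$. Hence
\[
 \frac{A(sp)}{B(sp)}\le s^{2-1/n}\,\frac{A(p)}{B(p)} .
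\]
Thus every ray from the origin in $\calP_0$ contains at most one point with $A=B$, and it has an initial segment on which $A<B$. Consequently $\nu\{A=B\}=0$ and $C_n>0$.

\subsection{Proof of Theorem~\ref{T:main}}
By Proposition~\ref{P:lim} and Section~\ref{SS:set}, the function $N(p_L,L^{-S})$ tends almost everywhere to the characteristic function of $\{A<B\}$. By Proposition~\ref{P:dom}, the convergence is dominated. Hence $C_n<\infty$, and Lemma~\ref{L:trace} gives $L^MF_1(L^{-S})\to C_n$. This is \eqref{E:F}.

The Hodge star operator gives $F_k=F_{n-k}$, since $\dim G_n=n+1$. Therefore $\alpha_1=\alpha_{n-1}=\alpha$.

There are no non-zero $L^2$ harmonic forms on $G_n$. Indeed, the Lie derivative along the central field $Y_{n-1}$ acts on the fibre over $P$ as the scalar $i\eta_{n-1}$. By Cartan's formula, almost every fibre complex is then exact. The Hodge decomposition now gives
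\begin{equation}\label{E:hodge}
 \tau\big(e^{-t\Delta_k}\big)=\int_0^\infty e^{-t\lambda^2}\,d(F_{k-1}+F_k)(\lambda).
\end{equation}
For $k=1$ the contribution of $F_0$ is $O(t^{-Q/2})$ by \cite{VSC}, and $Q>\alpha$. The contribution of $F_1$ is determined by \eqref{E:F} and the Abelian theorem for the Laplace transform. We obtain \eqref{E:heat}.\qed

\subsection{Proof of Corollary~\ref{C:engel}}
For $n=3$ we have $Q=7$, $M=10$ and $S=23/6$. Thus $\alpha_0=\alpha_3=7$ and $\alpha_1=\alpha_2=60/23$. The statement about the heat operators follows from \eqref{E:F}, \eqref{E:hodge} and the equalities $F_2=F_1$, $F_3=F_0$. Finally, for a lattice $\Gamma$ the $\Gamma$-trace is $\operatorname{vol}(\Gamma\backslash G_3)\,\tau$, so that the nilmanifold has the same invariants.\qed

\end{document}
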